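\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\an}{{\mathcal O}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Smooth $n$-dimensional subvarieties of $\p^{2n}$ containing a family of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n\geq 42$ we classify the smooth $n$-dimensional subvarieties of $\p^{2n}$ covered by divisors that are hypersurfaces of degree $d\geq 2$ in linear $\p^n$'s. Besides divisors on rational normal scrolls there are exactly two types, both fibred over an elliptic curve: quadric fibrations of degree $4n$, and varieties of degree $n(2n+1)$ with numerically trivial canonical class. Both exist for every $n\geq 2$. For $4\leq n\leq 41$ we obtain the same list when the irregularity is at most one.
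\end{abstract}

\section{Introduction}

Any smooth complex projective variety $X$ of dimension $n$ embeds in $\p^{2n+1}$. Thus $\p^{2n}$ is the largest projective space in which an embedding restricts $X$. It is also the smallest in which the theorem of Barth and Larsen allows the irregularity $q(X)=h^1(\an_X)$ to be positive.

Call a divisor on $X$ a \emph{hypersurface} if it is a hypersurface of a linear $\p^n$. Sierra \cite[Th.~3.14]{sierra} classified the smooth $X\subset\p^{2n-1}$ with a family of hypersurfaces of degree $d\geq 2$. For $n\geq 4$ they are the fibrations over $\p^1$ constructed by Ionescu and Toma \cite{it}, which are Roth varieties in the sense of Ilic \cite{ilic}. Sierra left open the same problem in $\p^{2n}$, pointing to irregular varieties as the obstacle. He also raised the question whether hypersurface fibrations in $\p^{2n}$ are linearly normal.

The earlier classification results in $\p^{2n}$ that we know of for $d\geq 2$ concern surfaces. Ranestad \cite{ran1} treated fibrations in plane curves of degree $d\geq 3$. Among them are abelian and bielliptic surfaces of degree $10$ (see \cite{hm}, \cite{serrano}, \cite{adhpr}). Conic bundles were studied in \cite{es} and \cite{br}, and an elliptic conic bundle of degree $8$ missing from those papers was found by Abo, Decker and Sasakura \cite{ads}. The case $d=1$, that of scrolls, is a separate problem (see \cite{it2}) which we do not consider.

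In this paper we solve the problem in $\p^{2n}$ for all $n\geq 42$ and all $d\geq 2$. We write $H$ and $F$ for the tautological class and the class of a fibre on a projective bundle $\p(E)$ over a curve.

\bigskip

\noindent{\bf Theorem \ref{main}}\hspace{0.2cm} Let $X\subset\p^{2n}$ be a smooth subvariety of dimension $n\geq 4$, lying in no $\p^{n+1}$ and containing a family of hypersurfaces of degree $d\geq 2$. Assume that $n\geq 42$ or that $q(X)\leq 1$. Then $X$ is linearly normal, and the hypersurfaces are the fibres of a morphism onto a curve $C$. Moreover $X$ is a divisor of class $dH+bF$ on a projective bundle $\p(E)$ over $C$, embedded by $|H|$, of one of the following types.
\begin{itemize}
\item[(i)] $C=\p^1$, and
\begin{itemize}
\item[(a)] $E=\an^2\oplus\an(1)^{n-1}$, $b=1$, $\deg X=d(n-1)+1$; or
\item[(b)] $E=\an^2\oplus\an(1)^{n-2}\oplus\an(2)$, $b=1$, $\deg X=dn+1$; or
\item[(c)] $E=\an\oplus\an(1)^{n}$, $b\in\{0,1\}$, $\deg X=dn+b$.
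\end{itemize}
\item[(ii)] $C$ is elliptic, and
\begin{itemize}
\item[(d)] $d=2$, $E=\an\oplus E'$ with $E'$ semistable of rank $n$ and degree $2n$, $X\in|2H|$, $\deg X=4n$; or
\item[(e)] $d=n+1$, $E$ is stable of rank $n+1$ and degree $2n+1$, $b=-(2n+1)$, all fibres are smooth, $K_X\equiv 0$, $\deg X=n(2n+1)$.
\end{itemize}
\end{itemize}
Conversely, every type occurs for every $n\geq 2$, with arbitrary $d\geq 2$ in (i).

\bigskip

Type (a) is the only one contained in a hyperplane, and it is the case found in \cite{sierra}. For $n=2$, types (d) and (e) are the elliptic conic bundles and the surfaces of degree $10$ mentioned above. We have not found them in the literature for $n\geq 3$.

The main difficulty is to exclude base curves of genus $g\geq 2$. The double point formula gives $\deg E<(n+1)(\sqrt g+1)$. The Hodge index theorem on $C\times C$ gives $\deg E\geq(n-1)(\sqrt g+1)$, which is not enough. We improve the lower bound by a factor that is independent of $n$ and $g$ (Theorem \ref{slope}). For this we use four points of $C$ instead of two, together with a cross-ratio; the underlying geometry is that of $4$-secant lines. The size of the factor accounts for the number $42$. We do not know whether $g\geq 2$ can occur when $3\leq n\leq 41$.

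\section{Preliminaries}

Varieties are complex, projective and irreducible. The bundle $\p(E)$ parametrizes rank one quotients of $E$, and $\equiv$ denotes numerical equivalence. For an effective divisor $D$ on a curve we put $E_D=H^0(E|_D)$.

\begin{defn}
A \emph{family of hypersurfaces} on $X$ is an irreducible positive-dimensional family of distinct hypersurfaces whose general member is integral. (If the general member is not integral, one passes to a moving component.) A \emph{hypersurface fibration} is a morphism from $X$ onto a smooth curve all of whose fibres are hypersurfaces of degree $d\geq 2$.
\end{defn}

We use the following known results.

\begin{thm}[Grothendieck {\cite[XII, Cor.~3.7]{sga2}}]\label{gl}
The Picard group of any hypersurface of $\p^n$, $n\geq 4$, is generated by $\an(1)$.
\end{thm}

\begin{thm}[Fulton--Lazarsfeld {\cite[Cor.~5.3]{fl}}]\label{fl}
A possibly singular subvariety $Z\subset\p^N$ with $2\dim Z>N$ is simply connected.
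\end{thm}

\begin{thm}[Hodge index theorem; see {\cite[\S 1.6]{laz}}]\label{hodge}
Let $A,G$ be nef classes and $\Theta$ a real divisor class on a variety of dimension $l\geq 2$. If $A^2G^{l-2}>0$, then $(\Theta^2G^{l-2})(A^2G^{l-2})\leq(\Theta AG^{l-2})^2$.
\end{thm}

\begin{nota}
Let $C$ be a smooth curve of genus $g$. On a power of $C$, let $x_i$ be the class of a fibre of the $i$-th projection, $\Delta_{ij}$ the diagonal $t_i=t_j$, and $\eta_{ij}=\Delta_{ij}-x_i-x_j$. For distinct $i,j,l$,
\begin{equation}\label{rules}
x_i^2=x_i\eta_{ij}=0,\qquad \eta_{ij}^2=-2g\,x_ix_j,\qquad \eta_{ij}\eta_{il}=x_i\eta_{jl}.
\end{equation}
The last relation is a K\"unneth component of $\Delta_{ij}\Delta_{il}=\Delta_{ij}\Delta_{jl}$.
\end{nota}

\subsection{The double point formula}

Let $\varphi:X\to\p^{2n}$ be a morphism from a smooth $n$-fold. Its double point scheme parametrizes the pairs of distinct points with the same image and the tangent directions killed by $d\varphi$. When this scheme is finite, its length is
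$$\Phi=(\varphi^*\an(1)^n)^2-c_n(\varphi^*T_{\p^{2n}}-T_X)$$
by \cite[\S 9.3]{fulton}. So $\varphi$ is an embedding if and only if the double point scheme is finite and $\Phi=0$.

\begin{lem}\label{dp}
Let $E$ have rank $n+1\geq 2$ and degree $e$ on a curve of genus $g$. Let $X\equiv dH+bF$ be a smooth divisor on $\p(E)$, and suppose $\varphi^*\an(1)=H|_X$. Put $m=e-n$ and $k=dm+b$. Then $\deg X:=H^nX=k+dn$, and
\begin{equation}\label{phi}
\Phi=k(k-1)+d(d-1)m-dn(dn-d+2)g.
\end{equation}
\end{lem}

\begin{proof}
On $X$ we have $H^n=de+b=k+dn$, $H^{n-1}F=d$ and $F^2=0$. The Euler and normal sequences show that the total Chern class of $\varphi^*T_{\p^{2n}}-T_X$ is
$$(1+H)^{n-1}(1+H+eF)(1+(2g-2)F)(1+dH+bF).$$
Its term of degree $n$ equals
$$(k+dn)(1+2dn)-d(d-1)e+(g-1)dn(dn-d+2).$$
Subtracting this from $(k+dn)^2$ gives (\ref{phi}).
\end{proof}

\section{Vector bundles that nearly separate pairs of points}

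Throughout this section $C$ has genus $g\geq 2$, and $E$ is a globally generated bundle of rank $r+c$ and degree $e$ on $C$, where $r\geq 1$ and $c\geq 0$. We assume that
\begin{equation}\label{sep}
H^0(E)\to E_D\ \text{ has corank at most $c$ for every effective $D$ of degree $2$.}
\end{equation}
The case $c=0$ is that of very ample bundles. Put $y=e/r-1$.

\begin{thm}\label{slope}
We have $y\geq\sqrt g$ and
\begin{equation}\label{ineq}
9(y-1)^2(y^2-g)\geq(g-1)^2 .
\end{equation}
In particular, $e/r>\frac{43}{41}(\sqrt g+1)$.
\end{thm}

The proof occupies the rest of the section. For sections $s_1,\ldots,s_c$ and $v_1,\ldots,v_{2r}$ of $E$, let $\rho(t,t')$ be the determinant of the vectors
$$(s_j(t),0),\quad (0,s_j(t')),\quad (v_l(t),v_l(t'))\ \in E_t\oplus E_{t'}.$$
It is a section of $\det E\boxtimes\det E$ on $C\times C$.

\begin{lem}\label{two}
The section $\rho$ is divisible by the $r$-th power of the equation of the diagonal. The quotient $\bar\rho$ is non-zero at any prescribed point if the $s_j$ and $v_l$ are general. Consequently $y\geq\sqrt g$.
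\end{lem}

\begin{proof}
Let $D=t+t'$, and choose a rational function $z$ that embeds $D$ in the affine line. The determinant of the elements $s_j,zs_j,v_l$ of $E_D$ is a regular function of $(t,t')$, also along the diagonal. Up to a unit it equals $\rho$ times $(z(t)-z(t'))^{c-(r+c)}$. Indeed, passing to the vectors $s_j,zs_j$ contributes the exponent $c$, and passing to divided differences as coordinates on $E_D$ contributes $-(r+c)$. So this determinant is $\bar\rho$.

Let $U\subset E_D$ be the image of $H^0(E)$. Global generation gives $U+zU=E_D$. For general $s_j$, the $2c$ elements $s_j,zs_j$ are independent, and by (\ref{sep}) the $zs_j$ span $E_D/U$. Hence $2r$ general elements of $U$ complete them to a basis, and $\bar\rho(t,t')\neq 0$.

Thus the class $\frac er(x_1+x_2)-\Delta_{12}=y(x_1+x_2)-\eta_{12}$ is nef. Its product with $x_1$ is $y$, and its square is $2(y^2-g)$.
\end{proof}

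\subsection{Four points and a cross-ratio}

On $C^4$ put $x=x_1+x_2+x_3+x_4$ and
$$P_1=\Delta_{12}+\Delta_{34},\qquad P_2=\Delta_{13}+\Delta_{24},\qquad P_3=\Delta_{14}+\Delta_{23}.$$
Then $P_i=x+\eps_i$, where $\eps_1=\eta_{12}+\eta_{34}$, $\eps_2=\eta_{13}+\eta_{24}$ and $\eps_3=\eta_{14}+\eta_{23}$.

Let $\Pi\subset\C^3$ be the plane $u_1+u_2+u_3=0$. Let $\K\subset\Pi\otimes\an_{C^4}$ be the sheaf of triples such that each $u_i$ vanishes on $P_i$. Near a given point of $C^4$, choose a rational function $z$ on $C$ such that $z_{ij}=z(t_i)-z(t_j)$ is a local equation of $\Delta_{ij}$ for all $i,j$. The functions
$$\delta_1=z_{12}z_{34},\qquad\delta_2=z_{13}z_{42},\qquad\delta_3=z_{14}z_{23}$$
are pairwise coprime and have sum zero. Therefore $\K$ is locally free, with local basis
\begin{equation}\label{basis}
(\delta_1,\delta_2,\delta_3),\qquad (0,-\delta_2\delta_3,\delta_2\delta_3).
\end{equation}

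Let $\pi:M\to C^4$ be the $\p^1$-bundle of lines in $\K$, with tautological subbundle $\an(-\zeta)$. (Its fibres are a version of the pencils of conics attached to covers of degree four in \cite{ce}.) We omit $\pi^*$ from the notation. By (\ref{basis}), the map $\an(-\zeta)\to\an(-P_i)$ vanishes on a section $\Sigma_i$ of $\pi$, and
$$\Sigma_i\equiv\zeta-P_i,\qquad \zeta|_{\Sigma_1}\equiv P_2+P_3 .$$
Consider the line bundle
$$\mathcal L=\an\big(r\zeta-r(P_1+P_2+P_3)\big)\otimes\pi^*(\det E)^{\boxtimes 4},$$
and put $\Lambda=\frac1r c_1(\mathcal L)$. The symmetric group $\mathfrak S_4$ acts on $M$ and preserves $\mathcal L$.

\begin{lem}\label{boundary}
The base locus $Z$ of $|\mathcal L|$ is disjoint from $\Sigma_1\cup\Sigma_2\cup\Sigma_3$.
\end{lem}

\begin{proof}
Take four vectors $(a_i,b_i)\in\C^2$. In $E_{t_1}\oplus\cdots\oplus E_{t_4}$ consider the $4c$ vectors $s_j(t_i)$, each placed in its own summand, and the $4r$ vectors
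$$(a_iv_l(t_i))_{1\leq i\leq 4},\qquad (b_iv_l(t_i))_{1\leq i\leq 4}.$$
Their determinant $\Psi$ is $SL_2$-invariant and homogeneous of degree $r$ in each $(a_i,b_i)$. Write $[ij]=a_ib_j-a_jb_i$. By the first fundamental theorem of invariant theory, $\Psi$ is a form of degree $r$ in
$$(u_1,u_2,u_3)=([12][34],[13][42],[14][23])\in\Pi,$$
with coefficients in $H^0((\det E)^{\boxtimes 4})$. So it defines a section of $\an(r\zeta)\otimes\pi^*(\det E)^{\boxtimes 4}$ on $M$.

Near a general point of $\pi^{-1}(\Delta_{12})$, the bundle $\an(-\zeta)$ has a generator $(u_1,u_2,1)$ with $u_1$ vanishing on $\Delta_{12}$. This triple comes from the four vectors $(1,0)$, $(1,-u_1)$, $(0,1)$, $(1,1)$, and the first two coincide on $\Delta_{12}$. There, the components of our $4r+4c$ vectors in $E_{t_1}\oplus E_{t_2}$ lie in the span of the diagonal subspace and of the $(s_j(t_1),0)$. That span has codimension at least $r$. Hence $\Psi$ vanishes to order at least $r$ along $\pi^{-1}(\Delta_{12})$. The same holds for the other diagonals, so dividing gives a section $\bar\Psi$ of $\mathcal L$.

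On $\Sigma_1$ the bundle $\an(-\zeta)$ is generated by $\delta_2\delta_3\cdot(0,-1,1)$. The triple $(0,-1,1)$ comes from the vectors $(1,0)$, $(1,0)$, $(0,1)$, $(0,1)$, for which the matrix is block diagonal. So on $\Sigma_1$,
$$\bar\Psi=\pm\frac{(\delta_2\delta_3)^r\rho(t_1,t_2)\rho(t_3,t_4)}{(\delta_1\delta_2\delta_3)^r}=\pm\bar\rho(t_1,t_2)\,\bar\rho(t_3,t_4).$$
By Lemma \ref{two} this is non-zero at any prescribed point, for general $s_j$ and $v_l$. The sections $\Sigma_2$ and $\Sigma_3$ follow by symmetry.
\end{proof}

It follows that $\pi$ is finite on $Z$. Since each $\Sigma_i$ is trivial on $Z$, it also follows that
\begin{equation}\label{onZ}
\eps_1\equiv\eps_2\equiv\eps_3\quad\text{on } Z.
\end{equation}

\begin{lem}\label{dim}
$\dim Z\leq 2$.
\end{lem}

\begin{proof}
Suppose that $Z$ contains a threefold $W$. By (\ref{rules}),
$$(\eps_1-\eps_2)x_3x_4=\eta_{12}x_3x_4,\qquad (\eps_1-\eps_2)\eta_{12}x_4=-2g\,x_1x_2x_4-\eta_{23}x_1x_4 .$$
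By (\ref{onZ}), these classes and all their permutations vanish on $W$. Hence $x_ix_jx_lW=0$ for all $i,j,l$, and $x^3W=0$. This is impossible, because $x$ is ample on $C^4$ and $\pi$ is finite on $W$.
\end{proof}

For a real number $\lambda>0$ put
$$\Theta=\eta_{13}+\eta_{14}-\eta_{23}-\eta_{24}-2\lambda(x_1-x_2).$$

\begin{lem}\label{base}
Every surface $W\subset Z$ satisfies $\Theta^2W\leq 0$.
\end{lem}

\begin{proof}
Put $N_{ij}=x_ix_jW$. Multiplying (\ref{onZ}) by $x_i$ shows that, for distinct $i,j,l$, the number $w_i=x_i\eta_{jl}W$ depends only on $i$. Multiplying $\eps_2\equiv\eps_1$ by $\eta_{13}$, and then by $\eta_{24}$, gives
$$\eta_{13}\eta_{24}W=2gN_{13}+w_1+w_3=2gN_{24}+w_2+w_4 .$$
Likewise $2gN_{14}+w_1+w_4=2gN_{23}+w_2+w_3$. Adding the two relations, we get
$$g(N_{13}+N_{14}-N_{23}-N_{24})=w_2-w_1 .$$
Therefore
$$\Theta(x_1+x_2)W=2(w_2-w_1),\qquad g\,\Theta(x_3+x_4)W=-2\lambda(w_2-w_1).$$
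So on $W$ the class $\Theta$ is orthogonal to the ample class $\lambda(x_1+x_2)+g(x_3+x_4)$, and Theorem \ref{hodge} applies.
\end{proof}

\begin{prop}\label{key}
$\Lambda^3\Theta^2\leq 0$.
\end{prop}

\begin{proof}
By Lemma \ref{dim}, three general members of $|\mathcal L|$ meet properly. Write their intersection cycle as $S+R$, where $S\geq 0$ is supported on $Z$ and no component of $R$ lies in $Z$. Lemma \ref{base} gives $\Theta^2S\leq 0$.

Let $\sigma:\widetilde M\to M$ be the blow-up of the base ideal, and let $G$ be the moving part of $\sigma^*|\mathcal L|$. It is base point free, so no component of the intersection of three general members lies in the exceptional divisor. Thus $R\equiv\sigma_*(G^3)$, and this class is $\mathfrak S_4$-invariant.

We may assume $R\neq 0$. Choose an $\mathfrak S_4$-invariant ample class $A$ on $M$, so that $A^2R>0$. The transposition $(12)$ changes the sign of $\Theta$, hence $\Theta AR=0$. Theorem \ref{hodge}, applied on $\widetilde M$, gives $\Theta^2R\leq 0$.
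\end{proof}

\begin{proof}[Proof of Theorem \ref{slope}]
We have $\Lambda=\zeta+(y+1)x-P_1-P_2-P_3$. Put
$$\alpha=\Lambda|_{\Sigma_1}=yx-\eps_1,\qquad \beta=\Lambda-\Sigma_1=(y-1)x-\eps_2-\eps_3 .$$
From $\Lambda^3=\beta^3+\Sigma_1(\Lambda^2+\Lambda\beta+\beta^2)$ we get $\pi_*\Lambda^3=\alpha^2+\alpha\beta+\beta^2$. The rules (\ref{rules}) give the following intersection numbers on $C^4$.
$$\begin{array}{c|ccc}
 &\alpha^2&\alpha\beta&\beta^2\\ \hline
x_3x_4&2y^2-2g&2y(y-1)&2(y-1)^2\\
x_4\eta_{12}&4gy&2g(y-1)&-4g\\
\eta_{12}\eta_{34}&8g^2&0&-8g
\end{array}$$
Put $Q=3y(y-1)$. Since $\Lambda$ is symmetric, for all distinct $i,j,l,h$ we obtain
\begin{align*}
N&:=\Lambda^3x_ix_j=2(Q-g+1),\\
w&:=\Lambda^3x_i\eta_{jl}=6g(y-1),\\
v&:=\Lambda^3\eta_{ij}\eta_{lh}=8g(g-1).
\end{align*}
Both $N$ and $w$ are positive, because $y\geq\sqrt g>1$. Expanding $\Theta^2$ by (\ref{rules}) gives
$$\Lambda^3\Theta^2=-8gN-4v+16\lambda w-8\lambda^2N .$$
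Proposition \ref{key} with $\lambda=w/N$ now yields $w^2\leq N(gN+v/2)$. This reads
$$36g^2(y-1)^2\leq 4g\big(Q^2-(g-1)^2\big),$$
which is (\ref{ineq}).

For the last assertion, put $\gamma=\sqrt g$, $\theta=2/41$ and $\kappa=(\gamma-1)/(\gamma+1)$. Then $1/6<\kappa<1$. Suppose that $e/r\leq\frac{43}{41}(\gamma+1)$, that is, $y\leq\gamma+\theta(\gamma+1)$. Dividing (\ref{ineq}) by $(\gamma-1)^2(\gamma+1)^2$, we find
$$1\leq 9\theta\,(1+\theta/\kappa)^2(1+\kappa+\theta).$$
The right-hand side is a Laurent polynomial in $\kappa$ with positive coefficients, so it is convex for $\kappa>0$. Its values at $1/6$ and $1$ are $2519673/41^4$ and $2795688/41^4$. Both are less than $1$, as $41^4=2825761$. This is a contradiction.
\end{proof}

\section{Subvarieties $X\subset\p^{2n}$ containing a family of hypersurfaces}

\begin{lem}\label{fibration}
Let $X$ be a smooth projective subvariety of dimension $n\geq 4$ lying in no $\p^{n+1}$. Then the members of any family of hypersurfaces of degree $d\geq 2$ on $X$ are fibres of a hypersurface fibration.
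\end{lem}

\begin{proof}
Let $D$ be a general member, and let $H$ be the hyperplane class. Some hyperplane not containing $X$ contains both $D$ and a further point of $X$. Hence $\deg X>d$. By Theorem \ref{gl} we have $\an_D(D)=\an_D(a)$, and $a\geq 0$ because $D$ moves. Theorem \ref{hodge} gives $ad\deg X\leq d^2$, so $a=0$. Thus $D^2H^{n-2}=0$, and $D$ is disjoint from every other member. In particular the family is one-dimensional.

Let $C$ be the normalization of its closure in the Hilbert scheme. Hypersurfaces of degree $d$ in linear $\p^n$'s are parametrized by a projective bundle over a Grassmannian. So they form a closed set, and every point of $C$ represents a hypersurface. The universal family over $C$ is integral and maps birationally onto $X$. This map is finite, since no point lies on all members. By Zariski's main theorem it is an isomorphism.
\end{proof}

From here to Theorem \ref{main}, $X\subset\p^{2n}$ is smooth of dimension $n\geq 2$, possibly degenerate, and $f:X\to C$ is a hypersurface fibration over a curve of genus $g$. The bundle $E=f_*\an_X(1)$ has rank $n+1$. The variety $X$ is the zero divisor on $\p(E)$ of a section of $S^dE\otimes B$, for some line bundle $B$ on $C$. Put $e=\deg E$ and $b=\deg B$, and define $m,k$ as in Lemma \ref{dp}. Then $\Phi=0$.

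The linear forms restrict to a subspace $V\subset H^0(E)=H^0(\an_X(1))$ with $\dim V\leq 2n+1$. This subspace generates $E$, and so defines a morphism $\varphi:\p(E)\to\p(V)$ extending the embedding of $X$.

\begin{lem}\label{corank}
For every effective divisor $D$ of degree $2$ on $C$, the map $V\to E_D$ has corank at most $2$.
\end{lem}

\begin{proof}
Suppose the corank is at least $3$. If $D=t+t'$ with $t\neq t'$, then the spans of the fibres $f^{-1}(t)$ and $f^{-1}(t')$ share a plane. Hence these two fibres meet, which is absurd.

Let $D=2t$, and take a local parameter $\tau$ at $t$. In a local trivialization, $\varphi$ is given by injective linear maps $\phi(\tau):\C^{n+1}\to V^*$, and $X$ by an equation $h(\tau,\xi)=0$. The dual of the cokernel is
$$\{(\xi,\xi'):\ \phi'(0)\xi+\phi(0)\xi'=0\}.$$
On this space of dimension at least $3$, the two homogeneous equations
$$h(0,\xi)=0,\qquad \partial_\tau h(0,\xi)+d_\xi h(0,\xi)\,\xi'=0$$
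have a non-zero solution. It has $\xi\neq 0$, because $\phi(0)$ is injective. Then $(\partial_\tau,\xi')$ defines a non-zero tangent vector to $X$ killed by $d\varphi$, a contradiction.
\end{proof}

\begin{lem}\label{upper}
We have $de+(n+1)b\geq 0$, with equality only if all fibres of $f$ are smooth. Equivalently, $(n+1)k\geq dn(m-1)$. If $g\geq 1$, then
$$e<(n+1)(\sqrt g+1).$$
\end{lem}

\begin{proof}
The general fibre is smooth. So the discriminant is a non-zero section of a line bundle of degree $(d-1)^n(de+(n+1)b)$. This proves the first assertion.

Put $s=e/(n+1)-1$, so that $m=(n+1)s+1$ and $k\geq dns$. Suppose that $s\geq\sqrt g\geq 1$. Then $k(k-1)\geq d^2n^2s^2-dns$ and $d(d-1)m>dns$. Hence
$$k(k-1)+d(d-1)m>d^2n^2g\geq dn(dn-d+2)g ,$$
contrary to $\Phi=0$.
\end{proof}

\subsection{Case $g\geq 2$}

\begin{prop}\label{g2}
If $g\geq 2$, then $n\leq 41$.
\end{prop}

\begin{proof}
By Lemma \ref{corank}, Theorem \ref{slope} applies with $c=2$ and $r=n-1$. Together with Lemma \ref{upper} it gives
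$$\tfrac{43}{41}(n-1)(\sqrt g+1)<e<(n+1)(\sqrt g+1).$$
Thus $43(n-1)<41(n+1)$, that is, $n<42$.
\end{proof}

\subsection{Case $g=0$}

\begin{prop}\label{g0}
If $g=0$, then $X$ is linearly normal and of type (a), (b) or (c).
\end{prop}

\begin{proof}
Let $a$ be the number of trivial summands of $E$, so that $e\geq n+1-a$. Lemma \ref{corank} gives $a\leq 2$ and $\dim V\geq 2n$. Since $k(k-1)\geq 0$, the equation $\Phi=0$ forces $m\leq 0$, that is, $e\leq n$. So $a$ is $1$ or $2$.

If $a=1$, then $E=\an\oplus\an(1)^n$ and $m=0$. Hence $b=k\in\{0,1\}$, and we have type (c).

If $a=2$, then $E$ is as in (a) or (b). The surface $\p(\an^2)=\p^1\times\p^1$ is mapped by $\varphi$ onto a line. Its intersection with $X$ embeds in this line, so it is a curve of degree one over the line. That degree is $b$.

In type (a) we have $h^0(E)=2n$, so $V=H^0(E)$. In the other types $e=n$ and $h^0(E)=2n+1$. Suppose that $\dim V=2n$. A general hyperplane section of $X$ is then embedded in $\p^{2n-2}$. It is a smooth divisor of class $dH+bF$ on $\p(E/\an)$, and $E/\an$ is a bundle of rank $n$ and degree $e$. Formula (\ref{phi}) for this section forces $e\leq n-1$, a contradiction.
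\end{proof}

\begin{ex}[cf. \cite{it}, \cite{ilic}]\label{ex0}
Let $E$ and $b$ be as in (a), (b) or (c), and let $X\in|dH+bF|$ be general. It is smooth by Bertini's theorem, and connected because its fibres are. The map given by $|H|$ is an embedding outside the projectivization $S$ of the trivial part of $E$. Moreover $S$ is the scheme-theoretic inverse image of the vertex of the image scroll. The scheme $X\cap S$ is empty, a reduced point, or a curve mapping isomorphically onto the vertex line. Hence $|H|$ embeds $X$.
\end{ex}

\subsection{Case $g=1$}

\begin{lem}\label{quot}
Let $g\geq 1$, and let $G$ be a quotient bundle of $E$ of rank $l+1\geq 2$. Then the image of $V$ in $H^0(G)$ has dimension at least $2l+1$.
\end{lem}

\begin{proof}
Some component of $X\cap\p(G)$ has dimension at least $l$ and dominates $C$. If the lemma fails, this component lies in a $\p^{2l-1}$, so it is simply connected by Theorem \ref{fl}. Its map to $C$ then lifts to the universal cover of $C$. Hence that map is constant, a contradiction.
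\end{proof}

\begin{prop}\label{g1}
If $g=1$, then $X$ is linearly normal and of type (d) or (e).
\end{prop}

\begin{proof}
Since $E$ is globally generated, $E=\an^a\oplus E'$ with $H^0(E'^*)=0$. By Serre duality $H^1(E')=0$, so $h^0(E)=e+a$. Lemma \ref{quot} gives $a\leq 1$ and $\dim V=2n+1$, and Lemma \ref{upper} gives $e\leq 2n+1$. So either $e=2n$ and $a=1$, or $e=2n+1$.

Suppose that $e=2n$. The section $C_0=\p(\an)$ is contracted by $\varphi$. Thus $X\cap C_0$ has length at most one, and $b=X\cdot C_0\in\{0,1\}$. With $m=n$ and $k=dn+b$, the equation $\Phi=0$ reduces to $d+b=2$. Hence $d=2$ and $b=0$. Then $X\cap C_0=\emptyset$, so $B$ is trivial. Also $h^0(E)=2n+1$, so $X$ is linearly normal. Any quotient bundle $G'$ of $E'$ has $h^0(G')=\deg G'$. Lemma \ref{quot}, applied to $\an\oplus G'$, gives $\deg G'\geq 2\operatorname{rank}G'$. So $E'$ is semistable, and we have type (d).

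Suppose that $e=2n+1$, so $m=n+1$. By Lemma \ref{upper}, $k\geq dn^2/(n+1)>d(n-1)$. Write $k=d(n-1)+j$ with $j\geq 1$. The equation $\Phi=0$ becomes
$$2d(d-2)+2(j-2)d(n-1)+j(j-1)=0 .$$
This forces $j=1$, and then $d=n+1$. Hence $k=n^2$, $b=-(2n+1)$ and $\deg X=n(2n+1)$. As $b<0$, the argument with $C_0$ shows that $a=0$. So $h^0(E)=2n+1$ and $X$ is linearly normal. By adjunction $K_X=f^*(\det E\otimes B)\equiv 0$. All fibres are smooth by Lemma \ref{upper}.

It remains to see that $E$ is stable. On an elliptic curve, $E$ is a direct sum of semistable bundles $E_i$. Let $\mu_i$ be their slopes and $\mu$ the slope of $E$, so that $b=-d\mu$. The bundles $B\otimes\bigotimes_i S^{d_i}E_i$ with $\sum d_i=d$ are semistable. So the equation of $X$ has a non-zero component in one of them only if $\sum d_i(\mu_i-\mu)\geq 0$. If some $\mu_i\neq\mu$, a multiple of the weights $\mu_i-\mu$ defines a non-trivial one-parameter subgroup of $SL_{n+1}$. For this subgroup, the equation of a fibre involves only non-negative weights. This contradicts the stability of smooth hypersurfaces of degree at least $3$ \cite[Prop.~4.2]{git}. So $E$ is semistable, and it is stable because $n+1$ and $2n+1$ are coprime.
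\end{proof}

In the next two examples $C$ is any elliptic curve, $n\geq 2$, and $\varphi$ is given by $|H|$. The invariants satisfy $\Phi=0$, so it suffices to prove that the double point scheme of $\varphi|_X$ is finite. Since $\varphi$ embeds the fibres of $\p(E)$, the kernel of $d\varphi$ has dimension at most one at every point.

\begin{ex}[Quadric fibrations of degree $4n$]\label{exd}
This example extends the description of elliptic conic bundles on a cone given in \cite{ran2}. Let $L_1,\ldots,L_n$ be pairwise non-isomorphic line bundles of degree $2$, and put $E=\an\oplus L_1\oplus\cdots\oplus L_n$. Then $h^0(E)=2n+1$. In fibre coordinates $y_0,\ldots,y_n$, define $X\subset\p(E)$ by
$$y_0^2=\sum_{1\leq i\leq j\leq n}q_{ij}\,y_iy_j,\qquad q_{ij}\in H^0(L_i\otimes L_j)\ \text{general}.$$
This is a double cover of $\p(L_1\oplus\cdots\oplus L_n)$ branched along a divisor that is smooth by Bertini's theorem. So $X$ is smooth. It is connected, and it misses $C_0=\p(\an)$.

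For $D$ of degree $2$, the map $H^0(L_i)\to(L_i)_D$ is bijective unless $D\in|L_i|$. A given $D$ belongs to $|L_i|$ for at most one $i$. Hence, away from $C_0$, the map $\varphi$ identifies only points of a surface $S_i=\p(\an\oplus L_i)$ lying over $t,t'$ with $t+t'\in|L_i|$. Likewise, it fails to be immersive only at points of $S_i$ over the four $t$ with $2t\in|L_i|$.

The curve $X\cap S_i$ has equation $y_0^2=q_{ii}y_i^2$ and is finite over $C$. So $\varphi|_X$ is immersive outside a finite set. Fix $0\neq s\in H^0(L_i)$. Points of $X\cap S_i$ over $t$ and $t'$, where $s(t)\neq 0$, can be identified only if $q_{ii}/s^2$ takes the same value at $t$ and $t'$. This function is not pulled back from $\p^1$ by $|L_i|$, because $h^0(L_i^2)=4>\dim S^2H^0(L_i)$. So only finitely many pairs are identified. Therefore $\varphi$ embeds $X$, and $X$ is of type (d).
\end{ex}

\begin{ex}[Varieties of degree $n(2n+1)$ with $K_X\equiv 0$]\label{exe}
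For $n=2$, compare \cite{adhpr}. Put $d=n+1$. Let $\nu:C'\to C$ be a cyclic \'etale cover of degree $d$, let $A$ be a line bundle of degree $2n+1$ on $C'$, and put $E=\nu_*A$. Then $E$ has rank $n+1$ and degree $2n+1$, and $V=H^0(E)$ has dimension $2n+1$. The bundle $E$ is globally generated, since $A(-\nu^*t)$ has degree $n>0$. For every $D$ of degree $2$ the map $V\to E_D$ is injective, since $A(-\nu^*D)$ has degree $-1$.

Let $K$ be the kernel of $V\otimes\an\to E$, and let $p_1,p_2$ be the projections of $C\times C$. Evaluation gives a map $p_2^*K\to p_1^*E(-\Delta_{12})$. It is injective on every fibre, by the injectivity of $V\to E_D$. So $p_2^*K(\Delta_{12})$ is a subbundle of $p_1^*E$ of corank one. It defines a morphism $p:C\times C\to\p(E)$ over the first factor, with
$$p^*H\equiv(2n+1)(x_1+x_2)-n\Delta_{12}=d(x_1+x_2)-n\eta_{12}.$$
For $t\neq t'$, the points $p(t,t')$ and $p(t',t)$ form the only pair over $(t,t')$ identified by $\varphi$. The point $p(t,t)$ is the only point over $t$ where $\varphi$ is not immersive.

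The fibres of $E$ have coordinates $y_0,\ldots,y_n$ indexed by the fibres of $\nu$. The powers $y_i^d$ span a subbundle $\nu_*(A^d)\subset S^dE$. The degree of $A^d$ is divisible by $d$, so $A^d$ descends to $C$. Hence $\nu_*(A^d)=\bigoplus_{j=0}^nB_j^{-1}$, where $\nu^*B_j^{-1}\cong A^d$ and $\deg B_j=-(2n+1)$. On each fibre, $B_j^{-1}$ is spanned by a form $\sum c_iy_i^d$ with all $c_i\neq 0$. We obtain $n+1$ smooth connected divisors of class $dH-(2n+1)F$, with Fermat fibres and with no common point. Let $X$ be one of them that does not contain $p(C\times C)$.

The effective divisor $\Gamma=p^*X$ has class $n^2x_1+d^2x_2-nd\,\eta_{12}$, so $\Gamma^2=0$. All curves on an abelian surface are nef. By the Hodge index theorem, every component of $\Gamma$ is therefore numerically proportional to $\Gamma$. So its degrees over the two factors are in the ratio $d^2:n^2\neq 1$. It follows that $\Gamma$ and its transpose have no common component, and they meet in a finite set. Each point of the double point scheme of $\varphi|_X$ lies over a point $(t,t')$ of this set and is determined by it. Therefore $\varphi$ embeds $X$, and $X$ is of type (e) by Proposition \ref{g1}.
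\end{ex}

We can now assemble the classification.

\begin{thm}\label{main}
Let $X\subset\p^{2n}$ be a smooth subvariety of dimension $n\geq 4$, lying in no $\p^{n+1}$ and containing a family of hypersurfaces of degree $d\geq 2$. Assume that $n\geq 42$ or that $q(X)\leq 1$. Then the hypersurfaces are fibres of a hypersurface fibration, $X$ is linearly normal, and $X$ is of one of the types (a)--(e) listed in the Introduction. Every type occurs for every $n\geq 2$, with arbitrary $d\geq 2$ in (a), (b) and (c).
\end{thm}

\begin{proof}
Lemma \ref{fibration} provides the fibration. Its base has genus $g\leq q(X)$. So $g\leq 1$, either by hypothesis or by Proposition \ref{g2}. Propositions \ref{g0} and \ref{g1} give the list and the linear normality. Existence is shown in Examples \ref{ex0}, \ref{exd} and \ref{exe}.
\end{proof}

The fibres have $h^1(\an)=0$ when $n\geq 3$, so $q(X)=g$ in that range. We obtain the following consequence, which for $n\geq 42$ answers the question of \cite[Ex.~3.18]{sierra} on linear normality.

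\begin{cor}
Let $X\subset\p^{2n}$ be a smooth $n$-dimensional subvariety with a hypersurface fibration of degree $d\geq 2$, and let $n\geq 42$. Then $X$ is linearly normal and $q(X)\leq 1$. If $d\notin\{2,n+1\}$, then $q(X)=0$ and $X$ is a divisor on a rational normal scroll.
\end{cor}

\begin{rem}
Propositions \ref{g0} and \ref{g1} hold for all $n\geq 2$. So the list (a)--(e) is complete in every dimension for fibrations over rational and elliptic curves. For $n\geq 3$, two cases are not settled here: fibrations over curves of genus $g\geq 2$ with $n\leq 41$, and threefolds in $\p^6$ whose hypersurfaces meet one another. We expect that the first case does not occur.
\end{rem}

\end{document}
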